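\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}
\usepackage[all]{xy}

\title{Thin fillers and algebraic Quillen adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\alg}{\text{-}\mathbf{alg}}
\newcommand{\coalg}{\text{-}\mathbf{coalg}}
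\newcommand{\Ra}{\Rightarrow}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}

\begin{document}

\begin{abstract}
We give an elementary proof of Riehl's theorem that the transfer of a cofibrantly generated algebraic model structure along an adjunction produces an algebraic Quillen adjunction. Call a chosen solution of a lifting problem against a generator \emph{thin}. We show that the structure maps of an algebraic weak factorization system preserve thinness, and that a lifting problem posed by a left factor has at most one solution that does so. The coherence conditions in the theorem then hold for the reason they would hold for orthogonal factorization systems: both sides solve the same lifting problem. The proof needs no composition of algebras, no double categories, and no analysis of the small object argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

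Equations are easy to prove in an orthogonal factorization system, because two arrows that solve the same lifting problem are equal. The factorization systems of homotopy theory lack this uniqueness. In the algebraic weak factorization systems (\emph{awfs}) of Grandis and Tholen \cite{GT} and Garner \cite{Gar}, it is replaced by a comonad and a monad that select solutions. The price is that a comparison between two such systems must be shown to respect both structures.

Riehl \cite{Rie11} defined an algebraic model structure to be a model structure presented by two awfs and a comparison map between them. Her main theorem says that when a cofibrantly generated algebraic model structure is transferred along an adjunction, the result is an \emph{algebraic Quillen adjunction}. The left adjoint lifts to coalgebras, the right adjoint lifts to algebras, these lifts determine each other, and they commute with the comparison maps.

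The difficulty is that the generators describe the algebras, whereas half of the conclusion concerns the comonads. Riehl's proof equips algebras with a composition law and recovers the comultiplication from it. She shows that a lifted functor preserving composition is a lax morphism of awfs \cite[Theorem 2.24, Lemma 6.9]{Rie11}, and passes to the left adjoint by the calculus of mates. To handle the comparison maps, she then goes through each stage of Garner's small object argument to strengthen its universal property \cite[Theorem 6.22]{Rie11}; see also \cite{Rie13}. The simplest later treatment known to us is that of Bourke and Garner \cite[\S\S 2, 6]{BG}, where this universal property is obtained from double categories of lifting operations. That approach avoids the transfinite construction. It still rests on the double category of algebras, on mates, and on the full faithfulness of the passage from awfs to double categories, which is the content of Riehl's Lemma 6.9. Bourke's reformulation of awfs in the style of orthogonal factorization systems \cite{Bou} builds on the same results.

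We dispense with all of this by restoring uniqueness of lifts. Call the chosen solutions of lifting problems against the generators \emph{thin}, and call an arrow \emph{marked} if it preserves thinness. The comultiplication $\delta_f\colon Ef\to ELf$ relates two free algebras, $Rf$ and $RLf$, but need not be part of any commutative square $Rf\Ra RLf$. It therefore makes no sense to ask whether it is a map between these algebras. It does make sense to ask whether it is marked, and it is. Moreover, the uniqueness in the universal property of a free algebra extends to marked arrows. These two observations are the whole proof.

Section \ref{backgroundsec} gives the definitions and states the theorem. Section \ref{thinsec} proves the two observations from the axioms. In Section \ref{adjsec} we use them to construct adjunctions of awfs, treating the monad and comonad conditions for both adjoints in a single step. Section \ref{quillensec} deduces the theorem.

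The theorems are Riehl's, and our contribution is the proof. The word ``thin,'' and the idea of recording a choice of fillers by the set of fillers chosen, come from Dakin's $T$-complexes \cite{Dak}; compare the distinguished fillers of Nikolaus \cite{Nik}. The proof of our uniqueness lemma adapts the familiar argument that a free algebra has no proper subalgebra containing its generators.

\section{Background and statement}\label{backgroundsec}

We write $\M^\two$ for the arrow category of $\M$. A morphism $(u,v)\colon f\Ra g$ is a commutative square $g\cdot u=v\cdot f$, also called a \emph{lifting problem}. A \emph{solution} is an arrow $w$ with $w\cdot f=u$ and $g\cdot w=v$. Apart from notation, the definitions in this section are those of \cite{Rie11}.

\subsection{Algebraic weak factorization systems}

An awfs $(\LL,\RR)$ on $\K$ consists of a functorial factorization $g=Rg\cdot Lg$ through an object $Eg$, with natural arrows $\mu_g\colon ERg\to Eg$ and $\delta_g\colon Eg\to ELg$. For $(a,b)\colon g\Ra g'$ we have the \emph{boundary equations}
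\begin{equation}\label{boundary}
\begin{aligned}
E(a,b)\cdot Lg&=Lg'\cdot a, &\qquad Rg'\cdot E(a,b)&=b\cdot Rg,\\
\mu_g\cdot LRg&=1, & Rg\cdot\mu_g&=RRg,\\
\delta_g\cdot Lg&=LLg, & RLg\cdot\delta_g&=1.
\end{aligned}
\end{equation}
The remaining axioms make $R$ a monad $\RR$ and $L$ a comonad $\LL$ on $\K^\two$,
\begin{align*}
\mu_g\cdot E(Lg,1)&=1, & \mu_g\cdot\mu_{Rg}&=\mu_g\cdot E(\mu_g,1),\\
E(1,Rg)\cdot\delta_g&=1, & \delta_{Lg}\cdot\delta_g&=E(1,\delta_g)\cdot\delta_g,
\end{align*}
and impose the distributive law
\begin{equation}\label{dist}
\delta_g\cdot\mu_g=\mu_{Lg}\cdot E(\delta_g,\mu_g)\cdot\delta_{Rg}.
\end{equation}

An $\LL$-coalgebra structure on an arrow $c$ is a solution $s$ of $(Lc,1)\colon c\Ra Rc$ such that $\delta_c\cdot s=E(1,s)\cdot s$. Dually, an $\RR$-algebra structure on $g$ is given by an arrow $t\colon Eg\to\dom g$. Together they select the solution
\begin{equation}\label{chosen}
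t\cdot E(u,v)\cdot s
\end{equation}
of any problem $(u,v)\colon c\Ra g$. The free algebra on $g$ is $(Rg,\mu_g)$. The retracts of arrows admitting coalgebra and algebra structures are the left and right classes of the \emph{underlying weak factorization system}.

For an awfs $(\CC,\FF)$ on $\M$ we write $C,Q,F$ in place of $L,E,R$.

\subsection{Cofibrant generation}

Let $\J$ be a category over $\M^\two$. We use the same letter for an object of $\J$ and its image. A \emph{lifting function} for an arrow $g$ chooses a solution $\phi(j,u,v)$ of each problem $(u,v)\colon j\Ra g$ with $j\in\J$, in such a way that $\phi(j',u\cdot p,v\cdot q)=\phi(j,u,v)\cdot q$ for each $(p,q)\colon j'\Ra j$ in $\J$. Arrows with lifting functions, and squares preserving the chosen solutions, form a category $\J^\boxslash$.

A functor $\lambda\colon\J\to\CC\coalg$ over $\M^\two$ is a natural choice of coalgebra structures $\lambda_j\colon\cod j\to Qj$. By \eqref{chosen}, it gives every $\FF$-algebra a lifting function.

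\begin{defn}\label{gendefn}
The awfs $(\CC,\FF)$ is \emph{generated by} $\J$, with \emph{unit} $\lambda$, if the resulting functor $\FF\alg\to\J^\boxslash$ is an isomorphism.
\end{defn}

Garner proves that every small $\J$ generates an awfs when $\M$ \emph{permits the small object argument} \cite[Theorem 4.4]{Gar}. This means that $\M$ is cocomplete and that either each object is presentable, or each object is bounded with respect to a proper, well-copowered orthogonal factorization system. His theorem only serves to supply the awfs under discussion. We use nothing about them beyond Definition \ref{gendefn}.

Given an adjunction $T\colon\M\rightleftarrows\K\colon S$, write $x^\flat\colon TX\to Y$ for the adjunct of $x\colon X\to SY$, and $\nu_g\colon TSg\Ra g$ for the counit square at an arrow $g$. Let $T\J$ denote $\J$ regarded as a category over $\K^\two$. Taking adjuncts identifies lifting functions for $g$ against $T\J$ with lifting functions for $Sg$ against $\J$. We call this \emph{transposition}.

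\subsection{Morphisms of awfs}

Let $(\CC,\FF)$ and $(\LL,\RR)$ be awfs on $\M$ and $\K$. A \emph{colax morphism} $(T,\gamma)\colon(\CC,\FF)\to(\LL,\RR)$ is a functor $T\colon\M\to\K$ with a natural transformation $\gamma\colon TQ\Ra ET$ such that
\begin{gather}
\gamma_f\cdot TCf=LTf,\qquad RTf\cdot\gamma_f=TFf,\label{g0}\\
\gamma_f\cdot T\mu_f=\mu_{Tf}\cdot E(\gamma_f,1)\cdot\gamma_{Ff},\label{gmu}\\
\delta_{Tf}\cdot\gamma_f=E(1,\gamma_f)\cdot\gamma_{Cf}\cdot T\delta_f.\label{gdelta}
\end{gather}
A \emph{lax morphism} $(S,\rho)\colon(\LL,\RR)\to(\CC,\FF)$ is a functor $S\colon\K\to\M$ with a natural transformation $\rho\colon QS\Ra SE$ such that
\begin{gather}
\rho_g\cdot CSg=SLg,\qquad SRg\cdot\rho_g=FSg,\label{r0}\\
\rho_g\cdot\mu_{Sg}=S\mu_g\cdot\rho_{Rg}\cdot Q(\rho_g,1),\label{rmu}\\
S\delta_g\cdot\rho_g=\rho_{Lg}\cdot Q(1,\rho_g)\cdot\delta_{Sg}.\label{rdelta}
\end{gather}
These are the usual axioms for morphisms of monads and comonads. Thus morphisms of either kind compose by pasting, and they lift $T$ to coalgebras and $S$ to algebras:
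\[\tilde T(c,s)=(Tc,\gamma_c\cdot Ts),\qquad \tilde S(g,t)=(Sg,St\cdot\rho_g).\]

An \emph{adjunction of awfs} $(T,S,\gamma,\rho)$ consists of an adjunction $T\dashv S$, a colax morphism $(T,\gamma)$, and a lax morphism $(S,\rho)$, such that $\rho$ is the \emph{mate} of $\gamma$:
\begin{equation}\label{mate}
(\rho_g)^\flat=E(\nu_g)\cdot\gamma_{Sg}.
\end{equation}
For the identity adjunction $\gamma=\rho$, and the two sets of axioms agree by naturality. Such a transformation $\xi$ is called a \emph{morphism of awfs}, and we write $\xi_*$ for its action on coalgebras.

\subsection{Algebraic model structures}

Let $\M$ be complete and cocomplete. An \emph{algebraic model structure} with weak equivalences $\W_\M$ is a morphism of awfs $\xi^\M\colon(\CC_t,\FF)\to(\CC,\FF_t)$, the \emph{comparison map}, where the two underlying weak factorization systems are the (trivial cofibration, fibration) and (cofibration, trivial fibration) systems of a model structure with weak equivalences $\W_\M$. It is \emph{generated by} $\J$ and $\I$ if these generate $(\CC_t,\FF)$ and $(\CC,\FF_t)$ respectively.

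If $\K$ also has an algebraic model structure $\xi^\K$, an \emph{algebraic Quillen adjunction} is an adjunction $T\dashv S$ together with a commutative diagram of adjunctions of awfs
\begin{equation}\label{square}
\vcenter{\xymatrix@C=75pt@R=28pt{
(\CC_t,\FF)\ar[r]^{(T,S,\gamma_t,\rho)}\ar[d]_{\xi^\M}\ar[dr] & (\LL_t,\RR)\ar[d]^{\xi^\K}\\
(\CC,\FF_t)\ar[r]_{(T,S,\gamma,\rho_t)} & (\LL,\RR_t).}}
\end{equation}

The following statement combines \cite[Theorems 3.10 and 3.13]{Rie11}, and says explicitly in what sense the structure is canonical.

\begin{thm}[Riehl]\label{main}
Let $T\colon\M\rightleftarrows\K\colon S$ be an adjunction between complete and cocomplete categories. Let $\xi^\M$ be an algebraic model structure on $\M$ generated by $\J$ and $\I$, with units $\lambda^\M_t$ and $\lambda^\M$. Suppose $T\J$ and $T\I$ generate awfs $(\LL_t,\RR)$ and $(\LL,\RR_t)$, with units $\lambda^\K_t$ and $\lambda^\K$, as they do if they are small and $\K$ permits the small object argument.
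\begin{enumerate}[\upshape (i)]
\item There is exactly one choice of a morphism of awfs $\xi^\K$ and of adjunctions of awfs making \eqref{square} commute such that the lifts of $T$ along the top and bottom satisfy $\tilde T_t\lambda^\M_t=\lambda^\K_t$ and $\tilde T\lambda^\M=\lambda^\K$. The two corresponding lifts of $S$ are given by transposition.
\item If $S$ sends every arrow underlying an $\LL_t$-coalgebra into $\W_\M$, then $\xi^\K$ is an algebraic model structure with weak equivalences $S^{-1}(\W_\M)$, and $T\dashv S$ is a Quillen adjunction.
\end{enumerate}
Hence $T\dashv S$ is canonically an algebraic Quillen adjunction whenever $\xi^\K$ is an algebraic model structure, and in particular under the hypothesis of \textup{(ii)}.
\end{thm}

We prove this in Section \ref{quillensec}.

\section{Thin fillers}\label{thinsec}

\subsection{Marked objects}\label{markedssec}

Fix a category $\J$ over $\M^\two$.

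\begin{defn}
A \emph{marking} of an object $X$ of $\M$ specifies, for each $j\in\J$, a set of arrows $\cod j\to X$, called \emph{thin}. An arrow $x\colon X\to Y$ between objects with markings is \emph{marked} if, for each $j$, composition with $x$ sends thin arrows to thin arrows.
\end{defn}

Marked arrows compose. If $g\in\J^\boxslash$, we mark $\dom g$ by declaring the chosen solutions to be thin. A solution $w$ determines the problem $(w\cdot j,g\cdot w)$ that it solves, so \emph{each problem $j\Ra g$ has exactly one thin solution}. It follows that a square $(a,b)\colon g\Ra g'$ is a morphism of $\J^\boxslash$ if and only if $a$ is marked.

Given $T\dashv S$, markings in $\K$ are taken with respect to $T\J$. If $X$ has a marking, we mark $TX$ by the arrows $Tw$ with $w$ thin. If $Y$ has a marking, we mark $SY$ by the arrows whose adjuncts are thin. Then $T$ and $S$ preserve marked arrows, and $x\colon X\to SY$ is marked if and only if $x^\flat$ is, because $(x\cdot w)^\flat=x^\flat\cdot Tw$. For $g\in(T\J)^\boxslash$, the marking of $S(\dom g)$ is that of the transposed lifting function.

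\subsection{The structure maps are marked}

Let $(\CC,\FF)$ be any awfs on $\M$ and $\lambda\colon\J\to\CC\coalg$ any functor over $\M^\two$. We always give $Qf$ the marking coming from the free algebra $Ff$. Its thin arrows are therefore the composites
\[\mu_f\cdot Q(u,v)\cdot\lambda_j\qquad\text{for }(u,v)\colon j\Ra Ff.\]
For example, $\lambda_j=\mu_j\cdot Q(Cj,1)\cdot\lambda_j$ is the thin solution of $(Cj,1)\colon j\Ra Fj$.

\begin{lem}\label{markedlem}
The arrows $Q(a,b)$, $\mu_f$, and $\delta_f$ are marked, for every arrow $f$ and every square $(a,b)\colon f\Ra f'$.
\end{lem}
\begin{proof}
The first two are the domain components of the algebra maps $Ff\Ra Ff'$ and $FFf\Ra Ff$. For the third, let $w=\mu_f\cdot Q(u,v)\cdot\lambda_j$ be thin. Then
\begin{align*}
\delta_f\cdot w
&=\mu_{Cf}\cdot Q(\delta_f,\mu_f)\cdot\delta_{Ff}\cdot Q(u,v)\cdot\lambda_j
&&\text{by \eqref{dist}}\\
&=\mu_{Cf}\cdot Q\bigl(\delta_f\cdot u,\ \mu_f\cdot Q(u,v)\bigr)\cdot\delta_j\cdot\lambda_j
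&&\text{by naturality of }\delta\\
&=\mu_{Cf}\cdot Q(\delta_f\cdot u,\ w)\cdot\lambda_j
&&\text{as }\delta_j\cdot\lambda_j=Q(1,\lambda_j)\cdot\lambda_j,
\end{align*}
and this is a thin arrow into $QCf$.
\end{proof}

This is our only use of the distributive law. A related reading of that law, as a statement about chosen lifts, appears in \cite[\S 2]{BG}.

\subsection{Marked solutions are unique}

\begin{lem}\label{uniquelem}
Suppose $\M$ has equalizers and $\J$ generates $(\CC,\FF)$. Let $f$ be any arrow and let $g\in\J^\boxslash$. A lifting problem $(a,b)\colon Cf\Ra g$ has at most one marked solution. It has exactly one if $b$ factors through $Ff$.
\end{lem}
\begin{proof}
First suppose $b=b'\cdot Ff$. A marked solution $x$ is the same thing as a morphism $(x,b')\colon Ff\Ra g$ in $\J^\boxslash\cong\FF\alg$ whose composite with the monad unit $(Cf,1)$ is $(a,b')\colon f\Ra g$. There is exactly one, since $Ff$ is the free algebra on $f$.

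Now let $b$ be arbitrary, let $x$ and $y$ be marked solutions, and let $e\colon Z\to Qf$ be their equalizer. Since $x\cdot Cf=a=y\cdot Cf$, we can write $Cf=e\cdot c$.

Given $(u,v)\colon j\Ra Ff\cdot e$, let $w$ be the thin solution of $(e\cdot u,v)\colon j\Ra Ff$. Then $x\cdot w$ and $y\cdot w$ are both thin solutions of $(x\cdot e\cdot u,\ b\cdot w)\colon j\Ra g$. They are therefore equal, so $w=e\cdot w'$ for a unique $w'$. Because $e$ is monic, $w'$ solves $(u,v)$, and these solutions inherit compatibility with the morphisms of $\J$. They form a lifting function for $Ff\cdot e$, with respect to which $e$ is marked.

By the first paragraph, $(c,Ff)\colon Cf\Ra Ff\cdot e$ has a marked solution $r$. Then $e\cdot r$ and $1$ are marked solutions of $(Cf,Ff)\colon Cf\Ra Ff$, so $e\cdot r=1$, again by the first paragraph. Hence $x=x\cdot e\cdot r=y\cdot e\cdot r=y$.
\end{proof}

By taking adjuncts, the lemma applies equally to problems $(a,b)\colon TCf\Ra g$ with $g\in(T\J)^\boxslash$. There is at most one marked solution, and there is one if $b$ factors through $TFf$.

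\section{Adjunctions of awfs}\label{adjsec}

The next theorem gives both the existence of adjunctions of awfs and the universal property of the unit \cite[Theorems 6.15 and 6.22]{Rie11}. The case of the identity adjunction is due to Garner \cite[Appendix]{Gar}.

\begin{thm}\label{adjthm}
Let $T\colon\M\rightleftarrows\K\colon S$ be an adjunction, where $\M$ has equalizers. Let $(\CC,\FF)$ be generated by $\J$ with unit $\lambda$, let $(\LL,\RR)$ be any awfs on $\K$, and let $\zeta\colon T\J\to\LL\coalg$ be a functor over $\K^\two$. There is exactly one colax morphism $(T,\gamma)\colon(\CC,\FF)\to(\LL,\RR)$ with $\tilde T\lambda=\zeta$. Together with its mate it forms an adjunction of awfs, and $\tilde S$ transposes the lifting functions determined by $\zeta$.
\end{thm}
\begin{proof}
Mark the objects $Qf$ using $\lambda$ and the objects $Eg$ using $\zeta$. Lemma \ref{markedlem} applies to both awfs.

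\emph{Construction.} By Lemma \ref{uniquelem}, we may define $\gamma_f$ to be the unique marked solution of
\[\xymatrix@C=45pt{
\cdot\ar[r]^{LTf}\ar[d]_{TCf} & ETf\ar[d]^{RTf}\\
TQf\ar[r]_{TFf}\ar@{-->}[ur]^{\gamma_f} & \cdot}\]
Thus \eqref{g0} holds. Define $\rho_g$ by \eqref{mate}. It is marked, since $E(\nu_g)$ and $\gamma_{Sg}$ are. It satisfies \eqref{r0}, whose adjunct equations are
\[E(\nu_g)\cdot\gamma_{Sg}\cdot TCSg=Lg\cdot\nu_{\dom g},\qquad
Rg\cdot E(\nu_g)\cdot\gamma_{Sg}=\nu_{\cod g}\cdot TFSg,\]
and these follow from \eqref{boundary} and \eqref{g0}.

\emph{The axioms.} Naturality of $\gamma$ at $(a,b)\colon f\Ra f'$ is the equation
\begin{equation}\label{gnat}
E(Ta,Tb)\cdot\gamma_f=\gamma_{f'}\cdot TQ(a,b),
\end{equation}
and it implies naturality of $\rho$. So five equations remain. In each of them, both sides are composites of marked arrows by Lemma \ref{markedlem}, and both sides solve the lifting problem listed here.
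\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{equation} & \text{problem} & \text{top} & \text{bottom}\\ \hline
\eqref{gnat} & TCf\Ra RTf' & LTf'\cdot Ta & Tb\cdot TFf\\
\eqref{gmu} & TCFf\Ra RTf & \gamma_f & TFFf\\
\eqref{gdelta} & TCf\Ra RLTf & LLTf & \gamma_f\\
\eqref{rmu} & CFSg\Ra SRg & \rho_g & FFSg\\
\eqref{rdelta} & CSg\Ra SRLg & SLLg & \rho_g
\end{array}\]
The entries are read off, one factor at a time, from the boundary equations \eqref{boundary}, \eqref{g0}, and \eqref{r0}. For instance, if $z$ is the right side of \eqref{gdelta}, then
\begin{align*}
z\cdot TCf&=E(1,\gamma_f)\cdot\gamma_{Cf}\cdot TCCf=E(1,\gamma_f)\cdot LTCf=LLTf,\\
RLTf\cdot z&=\gamma_f\cdot RTCf\cdot\gamma_{Cf}\cdot T\delta_f=\gamma_f\cdot T(FCf\cdot\delta_f)=\gamma_f.
\end{align*}
By Lemma \ref{uniquelem} all five equations hold, so $(T,S,\gamma,\rho)$ is an adjunction of awfs.

\emph{The lifts.} Both $\gamma_j\cdot T\lambda_j$ and $\zeta_j$ are thin solutions of $(LTj,1)\colon Tj\Ra RTj$. They are therefore equal, which says that $\tilde T\lambda=\zeta$. If $(g,t)$ is an $\RR$-algebra, the solution of $(u,v)\colon j\Ra Sg$ chosen by $\tilde S(g,t)$ has adjunct
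\[t\cdot E(\nu_g)\cdot\gamma_{Sg}\cdot TQ(u,v)\cdot T\lambda_j
=t\cdot E(u^\flat,v^\flat)\cdot\zeta_j.\]
This is the solution chosen by $(g,t)$, so $\tilde S$ is given by transposition.

\emph{Uniqueness.} Let $(T,\gamma')$ be a colax morphism with $\gamma'_j\cdot T\lambda_j=\zeta_j$ for all $j$. By \eqref{gmu} and naturality,
\[\gamma'_f\cdot T\bigl(\mu_f\cdot Q(u,v)\cdot\lambda_j\bigr)
=\mu_{Tf}\cdot E(\gamma'_f\cdot Tu,\ Tv)\cdot\zeta_j\]
for every $(u,v)\colon j\Ra Ff$. So $\gamma'_f$ is marked. By \eqref{g0} it solves the problem defining $\gamma_f$, whence $\gamma'_f=\gamma_f$.
\end{proof}

\begin{rmk}
Model categories have equalizers, so the following refinement is not needed below, but that hypothesis can be dropped from Theorem \ref{adjthm}. Only \eqref{gdelta} and \eqref{rdelta} use more than the first paragraph of the proof of Lemma \ref{uniquelem}. Viewed in $\M$, each concerns a problem $(a,b)\colon Cf\Ra g$ in which $b$ is a marked arrow to the domain of some $h\in\J^\boxslash$, of the form $SR(-)$, and $h\cdot b$ factors through $Ff$. Lifting first against $h$ and then against $g$ gives $h\cdot g$ a lifting function. Its thin arrows are the $w$ such that $w$ is thin for $g$ and $g\cdot w$ is thin for $h$. A marked solution of $(a,b)$ is then a marked solution of $(a,h\cdot b)\colon Cf\Ra h\cdot g$, and that first paragraph shows it is unique. This variant shows where composition of algebras enters the earlier proofs.
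\end{rmk}

\section{Algebraic Quillen adjunctions}\label{quillensec}

We now deduce the main theorem. Write $Q_t,Q,E_t,E$ for the middle objects of the factorizations of $(\CC_t,\FF)$, $(\CC,\FF_t)$, $(\LL_t,\RR)$, $(\LL,\RR_t)$.

\begin{proof}[Proof of Theorem \ref{main}\textup{(i)}]
Apply Theorem \ref{adjthm} to $\lambda^\K_t$ and to $\lambda^\K$. This gives unique adjunctions of awfs along the top and bottom of \eqref{square} with $\tilde T_t\lambda^\M_t=\lambda^\K_t$ and $\tilde T\lambda^\M=\lambda^\K$, and their lifts of $S$ are given by transposition. If the square is to commute, we must have
\begin{equation}\label{xidefn}
\xi^\K_*\lambda^\K_t=\tilde T\xi^\M_*\lambda^\M_t.
\end{equation}
By Theorem \ref{adjthm} for the identity adjunction on $\K$, exactly one morphism of awfs $\xi^\K$ satisfies this equation.

The composites $\xi^\K T\cdot\gamma_t$ and $\gamma\cdot T\xi^\M$ are colax morphisms $(\CC_t,\FF)\to(\LL,\RR_t)$ over $T$. By \eqref{xidefn} their lifts agree on $\lambda^\M_t$, so they are equal by the uniqueness in Theorem \ref{adjthm}. By the same theorem, this colax morphism and its mate form an adjunction of awfs, which we take as the diagonal. Finally,
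\begin{align*}
(S\xi^\K_g\cdot\rho_g)^\flat
&=\xi^\K_g\cdot E_t(\nu_g)\cdot(\gamma_t)_{Sg}
=E(\nu_g)\cdot\xi^\K_{TSg}\cdot(\gamma_t)_{Sg}\\
&=E(\nu_g)\cdot\gamma_{Sg}\cdot T\xi^\M_{Sg}
=\bigl((\rho_t)_g\cdot\xi^\M_{Sg}\bigr)^\flat.
\end{align*}
So both composite lax morphisms equal that mate, and both triangles commute.
\end{proof}

The second part is Kan's classical transfer argument \cite[Theorem 11.3.2]{Hir}, as adapted in \cite{Rie11}. We include it for completeness.

\begin{proof}[Proof of Theorem \ref{main}\textup{(ii)}]
Lifting functions pass to retracts. Indeed, if $(i_0,i_1)\colon h\Ra g$ has a retraction $(r_0,r_1)$ and $\phi$ is a lifting function for $g$, then $r_0\cdot\phi(j,i_0\cdot u,i_1\cdot v)$ defines one for $h$. So the underlying right class of a generated awfs consists exactly of the arrows that admit a lifting function.

Let $(\cL_t,\cR)$ and $(\cL,\cR_t)$ be the underlying weak factorization systems on $\K$, and put $\W=S^{-1}(\W_\M)$. This class is closed under retracts and has the 2-of-3 property. By transposition, $g\in\cR$ if and only if $Sg$ is a fibration, and $g\in\cR_t$ if and only if $Sg$ is a trivial fibration. Hence $\cR_t=\cR\cap\W$, and so $\cL_t\subset\cL$. The hypothesis gives $\cL_t\subset\W$.

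Conversely, let $f\in\cL\cap\W$ and factor it as $p\cdot i$ with $i\in\cL_t$ and $p\in\cR$. By 2-of-3, $p\in\cR\cap\W=\cR_t$. Thus $f$ lifts against $p$, which exhibits $f$ as a retract of $i$. Therefore $\cL_t=\cL\cap\W$, and we have a model structure. Since $S$ preserves fibrations and trivial fibrations, $T\dashv S$ is a Quillen adjunction.
\end{proof}

\begin{rmk}
The structure obtained here is the one constructed in \cite{Rie11}. There the lax morphisms are defined by requiring $\tilde S$ to be transposition. This determines them, because $\rho_g=(S\mu_g\cdot\rho_{Rg})\cdot Q(SLg,1)$ is recovered from the algebra $\tilde S(Rg,\mu_g)$. The colax morphisms are their mates, and the comparison map is defined by \eqref{xidefn}. If $\xi^\M$ is induced by a functor $\tau\colon\J\to\I$ over $\M^\two$, so that $\xi^\M_*\lambda^\M_t=\lambda^\M\tau$, then \eqref{xidefn} becomes $\xi^\K_*\lambda^\K_t=\lambda^\K\tau$, and $\xi^\K$ is induced by $\tau$ as well.
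\end{rmk}

\end{document}
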